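# Recurrence and Transience of Noisy Game Dynamics: From Zero-Sum Games to Critical Cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofbauer and Imhof showed in 2009 that the stochastic replicator dynamics of a zero-sum game are never positive recurrent, leaving open whether they are null recurrent or transient. We settle this for every zero-sum game: the process is recurrent if and only if there are at most three strategies and a fully mixed equilibrium. We then classify all rock–paper–scissors games. When the deterministic orbits are closed, the energy of the process behaves like a random walk with vanishing drift. We compute its Lamperti constant in closed form, and show that both behaviors occur and that zero-sum games lie exactly at the threshold. Finally, we classify regularized learning with additive Brownian noise in all finite games, and show that any constant step-size destroys recurrence in zero-sum games.

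## 1. Introduction

Zero-sum games are the standard setting in which evolution and learning cycle. If there is a fully mixed equilibrium, the replicator dynamics conserve an energy, and almost every orbit returns arbitrarily close to its starting point. The same holds for regularized learning [3, 18]. Payoffs are rarely free of shocks, which raises the question:

> *Does play keep coming back when payoffs are noisy?*

For the model of Fudenberg and Harris [8], Hofbauer and Imhof [11, Cor. 3.5] proved that a zero-sum game never gives a positive recurrent process. Two very different possibilities remain. Under null recurrence, every mix of strategies is approached again and again. Under transience, the population eventually stays near the boundary forever. The transience criteria in [11, Cor. 3.12, Thms. 4.1 and 4.5] do not apply to zero-sum games with a fully mixed equilibrium. The alternative was thus undecided even for standard rock–paper–scissors, where null recurrence is the natural conjecture.

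Later work extended the failure of positive recurrence to two-population zero-sum games [6], harmonic games [4] and null-monotone games [15]. To our knowledge, none of it decides the alternative.

A related gap concerns general rock–paper–scissors games. Results based on invasion rates [1, 10] decide the outcome when the boundary cycle is strictly attracting or strictly repelling. They are silent when it is neutral, so we also ask:

> *What decides the long-run behavior when the cycle is neutral?*

**Contributions in the context of related work.** Our work is related to the analysis of Lotidis, Mertikopoulos, Bambos and Blanchet [14], which follows the players' cumulative scores instead of their strategies. Near a robust equilibrium, these scores drift into a cone and never return. In a one-dimensional example without robustness, the score is a random walk with vanishing drift, and Lamperti's criterion [13] decides its fate. That paper studies convergence to a point. We study cycling play, and carry its Lamperti mechanism over to critical cycles in Theorem 2. We obtain:

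1. a complete classification of the stochastic replicator dynamics in zero-sum games (Theorem 1);
2. a complete classification in rock–paper–scissors games, with an explicit threshold in the neutral case (Theorem 2);
3. a complete classification of continuous-time regularized learning with additive noise in finite games (Theorem 3), and transience of its constant step-size version in zero-sum games (Theorem 4).

Several tools come from elsewhere. Invariance of volume in score space is known [7, 11], as is its expansion in discrete time [5]. The heat kernel bound is Nash's [19]. Our planar argument is in the spirit of the flow criterion of Lyons [16] and the non-reversible Dirichlet principle [9]. Second-order criteria for walks that circle through sectors with neutral first-order drift appear in the work of MacPhee and Menshikov on polling systems [17].

## 2. Preliminaries

### 2.1. The stochastic replicator dynamics

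Consider a symmetric game with $n\ge2$ strategies, payoff matrix $A$ and noise levels $\sigma_1,\dots,\sigma_n>0$. Following [11], put $\tilde A_{ij}=A_{ij}-\sigma_i^2/2$, and define the *effective matrix* $M_{ij}=\tilde A_{ij}-\tilde A_{jj}$. Up to a drift common to all coordinates, the logarithms of the subpopulation sizes satisfy
$$dY_i=(MX)_i\,dt+\sigma_i\,dW_i,\qquad X_i=\frac{e^{Y_i}}{\sum_je^{Y_j}},\tag{SRD}$$
where $W$ is a standard Brownian motion.

We call the game *zero-sum* if $M^\top=-M$. This is condition (3.10) of [11], and it holds whenever $A$ or $\tilde A$ is antisymmetric. In that case, a fully mixed $p$ is an equilibrium of $M$ if and only if $Mp=0$.

### 2.2. Regularized learning

Consider a finite game with at least two players, where player $i$ has $n_i\ge2$ actions and payoff vector $v_i(x_{-i})$. Given a continuous, strongly convex regularizer $h_i$ on the simplex, let $Q_i(y)=\arg\max_x\{\langle y,x\rangle-h_i(x)\}$. This map is Lipschitz, and its image contains all fully mixed strategies. Noisy "follow the regularized leader" is the process
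$$dY_i=v_i(X_{-i})\,dt+dN_i,\qquad X_i=Q_i(Y_i),\tag{S-FTRL}$$
where $N=(N_i)$ is a driftless Brownian motion with constant nonsingular covariance.

### 2.3. Recurrence

In both models, $X$ depends only on the *score differences* $Z$, obtained by subtracting the last score of each population from its other scores. The process $Z$ is a nondegenerate diffusion in $\mathbb R^d$ with bounded Lipschitz drift $b$. Here $d=n-1$ for (SRD) and $d=\sum_i(n_i-1)$ for (S-FTRL).

Such a diffusion is either *recurrent* or *transient*. In the first case, $X$ almost surely visits every open set of fully mixed states at arbitrarily large times. In the second, $|Z_t|\to\infty$ and $X_t$ tends to the boundary almost surely. Recurrence is *positive* if there is an invariant probability measure, and *null* otherwise.

## 3. Zero-sum games: A dichotomy in the number of strategies

Our first result answers the question left by Hofbauer and Imhof.

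**Theorem 1.** *Suppose that the game is zero-sum. If $n\le3$ and $M$ has a fully mixed equilibrium, then (SRD) is null recurrent. In all other cases it is transient. Moreover, for every compact set $K$ of fully mixed states, $\mathbb P(X_t\in K)\le C_K\,t^{-(n-1)/2}$.*

Thus rock–paper–scissors is recurrent, while its five-strategy extension is transient, however small the noise. Both are Poincaré recurrent without noise.

*Proof sketch.* The drift of $Z$ preserves volume, so it cannot make the noise spread more slowly than Brownian motion. This gives transience for $d\ge3$. For $d=2$, the drift follows the level curves of an energy. If these curves are closed, functions of the energy are unaffected by the drift, and planar recurrence survives. If they are not, the drift carries the scores to infinity. At a boundary equilibrium there need not be a cone of escape as in [14], but a corridor of width $\sqrt{|z|}$ is enough. The full proof is in Appendix B.

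## 4. From zero-sum games to critical cycles: An exact threshold

Now let $n=3$, with indices modulo 3. A *rock–paper–scissors game* is one with
$$M_{i+1,i}=a_i>0,\qquad M_{i-1,i}=-c_i<0.$$
We call it *critical* if $a_1a_2a_3=c_1c_2c_3$. These are the games for which the noiseless replicator dynamics of $M$ have closed interior orbits [21].

In a critical game there is a unique fully mixed $p$ with $p_{i+1}a_i=p_{i-1}c_i$ for all $i$, that is, $p^\top M=0$. With $\Psi$ denoting the digamma function, set
$$s_i^2=\sigma_i^2+\sigma_{i+1}^2,\qquad \alpha_i=\frac{2a_i}{s_i^2},\qquad \beta_i=\frac{2c_{i+1}}{s_i^2},\qquad B_i=\Psi(\alpha_i+1)-\Psi(\beta_i),$$
$$T_i=\frac1{p_{i+1}a_i},\qquad \nu_i=\sum_j\sigma_j^2(\delta_{ij}-p_j)^2,\qquad \kappa=\frac{2\sum_iB_i}{\sum_iT_i\nu_i}.$$

**Theorem 2.** *In a rock–paper–scissors game, (SRD) is:*

1. *positive recurrent if $a_1a_2a_3>c_1c_2c_3$, and transient if $a_1a_2a_3<c_1c_2c_3$;*
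2. *in the critical case, null recurrent if $\kappa\le1$, and transient if $\kappa>1$.*

Part 1 is the familiar invasion-rate criterion (cf. [1, 10]), included for completeness. Part 2 is the new statement.

*Proof sketch.* Consider the energy $H=-\sum_jp_j\log X_j$. At a high level $H=r$, strategy $i$ dominates for a time of about $T_ir$, during which $H$ is nearly a martingale with variance rate $\nu_i$. Each takeover of $i$ by $i+1$ adds $B_i$ to the energy on average. Over one cycle, twice the drift divided by the variance is therefore $\kappa/r$, and Lamperti's threshold is $\kappa=1$.

Unlike the score in the example of [14], the energy is not Markov, and its drift comes in bursts. In Appendix C we construct a bounded correction that spreads these bursts over the cycle. It is accurate enough to decide the case $\kappa=1$ as well.

**Example 1 (zero-sum games).** Here $c_{i+1}=a_i$, so $B_i=s_i^2/(2a_i)$ and $a_i=\lambda p_{i-1}$ for some $\lambda>0$. The numerator and denominator of $\kappa$ both equal $\sum_i\sigma_i^2p_i(1-p_i)/(\lambda p_1p_2p_3)$. Hence $\kappa=1$, and Theorem 2 gives a second proof of null recurrence.

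**Example 2 (both behaviors occur).** Take $\sigma_i=1$ and, for $m>0$,
$$M=\begin{pmatrix}0&-m&2\\1&0&-1\\-2&m&0\end{pmatrix}.$$
This game is critical, with $p=(\frac14,\frac12,\frac14)$, $T=(2,\frac4m,2)$, $\nu=(\frac78,\frac38,\frac78)$ and $\sum_iB_i=\frac32+\frac1m$. Thus $\kappa=(6m+4)/(7m+3)$. The process is transient for $m<1$ and null recurrent for $m\ge1$, although the deterministic orbits are closed for every $m$.

## 5. Regularized learning in finite games

With separate players, the classification needs no zero-sum assumption, and it does not depend on the regularizers.

**Theorem 3.** *The process (S-FTRL) is recurrent if and only if the game is $2\times2$ and either it has no pure Nash equilibrium, or each player is always indifferent between their two actions. Recurrence is then null.*

In particular, Matching Pennies is recurrent, and every larger zero-sum or harmonic game is transient.

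This remaining recurrence does not survive discretization. Consider the constant step-size algorithm studied in [14],
$$y_{t+1}=y_t+\gamma\,(v(x_t)+U_t),\qquad x_t=Q(y_t).\tag{FTRL}$$
We assume that the $U_t$ are i.i.d., with a density that is bounded away from zero on compact sets.

**Theorem 4.** *Consider a two-player zero-sum game whose payoff matrix is not of the form $A_{jk}=r_j+r'_k$. For every $\gamma>0$ and every initial condition, the score differences of (FTRL) satisfy $|z_t|\to\infty$ almost surely.*

## 6. Concluding remarks

Zero-sum evolution under aggregate shocks obeys a dichotomy like Pólya's theorem for random walks: it can be recurrent only in dimension at most two. In dimension two it lies exactly at Lamperti's threshold. An arbitrarily small change of payoffs within the critical class can therefore make it transient, and so can an arbitrarily small step-size.

Our results assume that the noise covariance is constant, as it is in [8, 11]. They do not cover the state-dependent noise allowed in [4], or critical games with four or more strategies that are not zero-sum.

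## Appendix A. Auxiliary results

Let $Z$ be a diffusion in $\mathbb R^d$ with constant nonsingular covariance and bounded Lipschitz drift $b$. Write $\mathcal L$ for its generator and $P_t$ for its semigroup.

### A.1. Standard facts

We use the following facts about nondegenerate diffusions [2, 12, 20].

**(F1)** Let $f\ge0$ be nonzero, continuous and compactly supported. Then $\int_0^\infty P_tf\,dt$ is infinite everywhere if $Z$ is recurrent, and locally bounded if $Z$ is transient. If $Z$ is positive recurrent, hitting times of balls have finite mean.

**(F2)** Let $f$ be $C^2$ with $\mathcal Lf\le0$ outside a ball. If $f\to\infty$ at infinity, then $Z$ is recurrent, and it is positive recurrent if in addition $\mathcal Lf\le-c<0$ there. If $f>0$ and $f\to0$ at infinity, then $Z$ is transient.

**(F3)** If $\operatorname{div}b=0$, then Lebesgue measure is invariant, and the adjoint semigroup is that of the diffusion with drift $-b$.

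### A.2. Incompressible drifts

**Lemma A.1** (Nash [19]). *If $\operatorname{div}b=0$, the transition density is at most $Ct^{-d/2}$. In particular, $Z$ is not positive recurrent, and it is transient if $d\ge3$.*

*Proof.* After a linear change of variables, $\mathcal L=\frac12\Delta+b\cdot\nabla$. Let $u=P_tf$, where $f\ge0$ is smooth and compactly supported with $\int f=1$. Then $\int u=1$, and Nash's inequality gives
$$\tfrac d{dt}\|u\|_2^2=-\|\nabla u\|_2^2\le-c\|u\|_2^{2+4/d}.$$
Hence $\|P_t\|_{1\to2}\le Ct^{-d/4}$. The same bound holds for the adjoint, so $\|P_{2t}\|_{1\to\infty}\le Ct^{-d/2}$. This excludes an invariant probability measure, and (F1) gives transience for $d\ge3$. ∎

In the plane, write $\nabla^\perp\psi=(\partial_2\psi,-\partial_1\psi)$.

**Proposition A.2.** *Let $d=2$ and $b=\nabla^\perp\psi$. Suppose that $\psi-\psi_\infty$ is bounded, where $\psi_\infty\not\equiv0$ is continuous and linear on each of finitely many sectors with apex $0$ that cover the plane. Then $Z$ is recurrent if and only if $\psi_\infty$ vanishes only at the origin.*

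*Proof.* The hypotheses are preserved by linear changes of variables, so we may take $\mathcal L=\frac12\Delta+b\cdot\nabla$. Allowing $b=\pm\nabla^\perp\psi$, we may also assume that $\psi_\infty$ is positive somewhere.

Fix a smooth, compactly supported $f\ge0$ with $\int f=1$. For $\lambda>0$, let $u=u_\lambda=\int_0^\infty e^{-\lambda t}P_tf\,dt$. Both $u$ and $\nabla u$ decay exponentially, and
$$\lambda u-\tfrac12\Delta u-b\cdot\nabla u=f.\tag{A.1}$$
Put $I_\lambda=\int fu$. Testing (A.1) against $1$ and against $u$ gives
$$\lambda\int u=1,\qquad\|\nabla u\|_2^2\le2I_\lambda.\tag{A.2}$$

*Case 1: $\psi_\infty>0$ away from the origin.* Then $\psi\asymp|z|$ at infinity. Fix a large $r_1$ with $\psi\le r_1$ on the support of $f$, and let $r_2>r_1$. Define $g=1$ where $\psi\le r_1$, $g=0$ where $\psi\ge r_2$, and $g=\log(r_2/\psi)/\log(r_2/r_1)$ in between. Then $\operatorname{div}(g^2b)=0$ and $\int|\nabla g|^2\le C/\log(r_2/r_1)$.

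Test (A.1) against $g^2/(1+u)$. The drift term is $\int g^2b\cdot\nabla\log(1+u)=0$, so
$$\int\frac f{1+u}\le\lambda\int g^2+\int\Big(\frac{g\nabla g\cdot\nabla u}{1+u}-\frac{g^2|\nabla u|^2}{2(1+u)^2}\Big)\le\lambda\int g^2+\frac12\int|\nabla g|^2.$$
Let $\lambda\downarrow0$ and then $r_2\to\infty$. It follows that $\int_0^\infty P_tf\,dt=\infty$ almost everywhere on $\{f>0\}$. By (F1), $Z$ is recurrent.

*Case 2: $\psi_\infty$ vanishes on a ray.* Let $\Omega$ be a sector bounded by this ray and by a ray on which $\psi_\infty>0$. Put $\rho=|z|^{1/2}$ and $\Theta=\chi(\psi/\rho)$, where $\chi$ is smooth, equal to $0$ on $(-\infty,1]$ and equal to $1$ on $[2,\infty)$.

Outside a large disc, $\Theta=0$ near the first ray and $\Theta=1$ near the second. The field $\mathbf 1_\Omega\nabla^\perp\Theta$ is therefore divergence-free there, with flux $\pm1$ through every large circle. Let $\eta$ be a smooth radial function that vanishes on a neighborhood of this disc and equals $1$ near infinity. Then
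$$w:=\operatorname{div}(\eta\mathbf 1_\Omega\nabla^\perp\Theta)$$
is bounded and compactly supported, with $\int w=\pm1$.

By the chain rule, $\eta\mathbf 1_\Omega\nabla^\perp\Theta=\varphi b+j$, where
$$\varphi=\pm\eta\mathbf 1_\Omega\frac{\chi'(\psi/\rho)}{\rho},\qquad j=-\eta\mathbf 1_\Omega\frac{\chi'(\psi/\rho)\,\psi}{\rho^2}\nabla^\perp\rho.$$
Both are supported in the corridor $\{\rho\le\psi\le2\rho\}$. The function $\varphi$ is bounded, and $|\nabla\varphi|+|j|\le C/|z|$.

For large $R$, the part of the corridor in $\{R\le|z|\le2R\}$ lies in $\{0<\psi_\infty\le4\sqrt R\}$. In each sector of linearity, this set is contained in a strip of width $O(\sqrt R)$. That part of the corridor thus has area $O(R^{3/2})$. Summing over dyadic $R$ shows that $\nabla\varphi,j\in L^2$.

Integrating by parts and using (A.1), we get
$$\int wu=-\int\varphi\,b\cdot\nabla u-\int j\cdot\nabla u=\int\varphi(f-\lambda u)-\int\big(\tfrac12\nabla\varphi+j\big)\cdot\nabla u.$$
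By (A.2), $|\int wu|\le C(1+\sqrt{I_\lambda})$, with $C$ independent of $\lambda$.

For the appropriate sign, $f\mp w$ has compact support and integral zero. Poincaré's inequality on a disc then gives $|\int(f\mp w)u|\le C\sqrt{I_\lambda}$. Hence $I_\lambda\le C(1+\sqrt{I_\lambda})$, so $I_\lambda$ stays bounded as $\lambda\downarrow0$. By (F1), $Z$ is transient. ∎

## Appendix B. Analysis for zero-sum and finite games

### B.1. Proof of Theorem 1

The drift is $b_j=(Mx)_j-(Mx)_n$ for $j<n$. Since $\partial x_k/\partial z_j=x_k(\delta_{jk}-x_j)$,
$$\operatorname{div}b=\sum_jx_jM_{jj}-x^\top Mx=0.$$
Lemma A.1 gives the probability bound, excludes positive recurrence, and proves transience for $n\ge4$.

If $n=2$, then $Z$ is a Brownian motion with drift $M_{12}$. It is recurrent exactly when $M=0$, which is exactly when $M$ has a fully mixed equilibrium.

Let $n=3$. If $M=0$, then $Z$ is a planar Brownian motion and is recurrent. Otherwise $q=(M_{23},M_{31},M_{12})$ spans the kernel of $M$. A fully mixed equilibrium therefore exists if and only if the entries of $q$ have the same strict sign.

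Put $\bar q=q_1+q_2+q_3$. A direct calculation gives $b=(\bar qx_2-q_2,\;q_1-\bar qx_1)=\nabla^\perp\psi$, where
$$\psi=\bar q\log(1+e^{z_1}+e^{z_2})-q_1z_1-q_2z_2.$$
We take $\psi_\infty=\bar q\max(0,z_1,z_2)-q_1z_1-q_2z_2$. This function is linear between the rays through $(-1,0)$, $(0,-1)$ and $(1,1)$, and its values at these points are $q_1,q_2,q_3$. It vanishes only at the origin exactly when these values have the same strict sign. Proposition A.2 completes the proof. ∎

### B.2. Proof of Theorem 3

The drift of player $i$'s score differences does not depend on that player's own scores, so $\operatorname{div}b=0$. By Lemma A.1, the process is never positive recurrent, and it is transient unless $d=2$. The remaining case is that of $2\times2$ games.

Let $x_i=Q_i(z_i)\in[0,1]$ be the probability of player $i$'s first action. Let $D_i(x_{-i})$ be the payoff advantage of that action, which is an affine function. Then $b=\nabla^\perp\psi$, where
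$$\psi=\int_0^{z_2}D_1(Q_2(s))\,ds-\int_0^{z_1}D_2(Q_1(s))\,ds.$$
The map $Q_i$ is the derivative of $z\mapsto\max_x\{zx-h_i(x)\}$, and this function equals $z^++O(1)$. We may therefore take
$$\psi_\infty=D_1(1)z_2^+-D_1(0)z_2^--D_2(1)z_1^++D_2(0)z_1^-.$$

If all four coefficients vanish, both players are always indifferent and $Z$ is a planar Brownian motion. Otherwise, Proposition A.2 gives recurrence exactly when $D_1(1)$, $-D_1(0)$, $-D_2(1)$ and $D_2(0)$ have the same strict sign. This says that strict best replies cycle through the four pure profiles, which is equivalent to the absence of a pure equilibrium. ∎

### B.3. Proof of Theorem 4

Let $x(z)\in\mathbb R^d$ list the players' probabilities, omitting each player's last action. This map is the Lipschitz gradient of a convex function. Strong convexity of the regularizers gives
$$\langle z-z',x(z)-x(z')\rangle\ge c\,|x(z)-x(z')|^2.$$
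The drift has the form $b(z)=Jx(z)+b_0$, with
$$J=\begin{pmatrix}0&E\\-E^\top&0\end{pmatrix},\qquad E_{jk}=A_{jk}-A_{jn_2}-A_{n_1k}+A_{n_1n_2}.$$
By assumption, $J\ne0$.

The map $\Phi(z)=z+\gamma b(z)$ is injective. Indeed, if $\Phi(z)=\Phi(z')$, pairing with $x(z)-x(z')$ and using antisymmetry gives $x(z)=x(z')$, and then $z=z'$.

The Jacobian $S=Dx(z)$ is symmetric and positive semidefinite almost everywhere. Since $S^{1/2}JS^{1/2}$ is antisymmetric,
$$\vartheta:=\det D\Phi-1=\det(I+\gamma S^{1/2}JS^{1/2})-1\ge0,$$
with strict inequality wherever $S$ is nonsingular. The image of $x$ contains an open set. By the area formula, $\{\vartheta>0\}$ therefore has positive measure.

Let $P$ be the transition operator of $(z_t)$. Convolution with the noise preserves integrals, so a change of variables gives $\int(1+\vartheta)Pf\le\int f$ for all $f\ge0$. Apply this to $f=P^k\mathbf 1_K$, where $K$ is a ball, and sum over $k\ge0$:
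$$\int\vartheta\sum_{k\ge1}P^k\mathbf 1_K\le|K|.$$
Hence there is a bounded set $D$ of positive measure, from each point of which $K$ is almost surely visited only finitely often.

From every point of $K$, the next step lands in $D$ with probability bounded away from zero. Infinitely many visits to $K$ would therefore force a visit to $D$, almost surely. By the strong Markov property, this event has probability zero. Since $K$ is arbitrary, $|z_t|\to\infty$. ∎

## Appendix C. Analysis for critical cycles

We work with functions of $y\in\mathbb R^3$ that are invariant under adding a constant to all coordinates. On these,
$$\mathcal L=\tfrac12\sum_j\sigma_j^2\partial_j^2+(Mx)\cdot\nabla,\qquad\Gamma(f)=\sum_j\sigma_j^2(\partial_jf)^2.$$
Until Section C.4, the game is critical. Put $\ell_j=-\log x_j$ and $H=\sum_jp_j\ell_j$, so that $H\asymp|z|$ at infinity. All estimates below are uniform for large $H$.

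### C.1. Basic estimates

Since $p^\top M=0$,
$$\mathcal LH=\sum_j\big(a_j-c_{j+1}+\tfrac12s_j^2\big)x_jx_{j+1},\qquad\mathcal L\ell_j=\mathcal LH-(Mx)_j.\tag{C.1}$$

Let $\xi_j=y_{j+1}-y_j$. At a given point, let $i-1$ be a strategy with the lowest score, let $k\in\{i,i+1\}$ have the highest score, and write $\xi=\xi_i$. Thus $|\xi|$ is the gap between the two leading scores.

Since $\ell_{i-1}\ge H$, we have $x_{i-1}\le e^{-H}$ and $y_k-y_{i-1}\ge H-\log3$. With $q(\xi)=1/(1+e^{-\xi})$, it follows that
$$x_{i+1}=q(\xi)+O(e^{-H}),\qquad x_i=1-q(\xi)+O(e^{-H}).$$

Also $1-x_k\le2e^{-|\xi|}$. Hence $\ell_k$, $\nabla\ell_k$, $\mathcal LH$ and all the Hessians $\nabla^2\ell_j$ are $O(e^{-|\xi|})$. Each $\ell_j/H$ is bounded, and (C.1) gives
$$\nabla\frac{\ell_j}H=O\Big(\frac1H\Big),\qquad\mathcal L\frac{\ell_j}H=-\frac{M_{jk}}H+O\Big(\frac{e^{-|\xi|}}H+\frac1{H^2}\Big),\qquad\Gamma(H)=\nu_k+O(e^{-|\xi|}).\tag{C.2}$$

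### C.2. The contribution of a takeover

When strategy $j-1$ is absent, $\xi_j$ has generator
$$\mathcal L_jG=\tfrac12s_j^2G''+\big(a_j(1-q)+c_{j+1}q\big)G'.$$
Fix $0<\delta<\min_j\{1,\alpha_j,\beta_j\}$, and let $g_j$ be continuous with $g_j(t)=O(e^{-\delta|t|})$. Put $\mu_j(t)=e^{\alpha_jt}(1+e^t)^{\beta_j-\alpha_j}$, and define $G_j$ by
$$G_j'(t)=\frac2{s_j^2\mu_j(t)}\int_{-\infty}^t\mu_jg_j,\qquad G_j(-\infty)=0.$$
Then $\mathcal L_jG_j=g_j$. Because $(\log\mu_j)'\ge\min(\alpha_j,\beta_j)>\delta$, both $G_j'$ and $G_j''$ are $O(e^{-\delta|t|})$.

**Lemma C.1.** *If $g_j=(a_j-c_{j+1}+\frac12s_j^2)\,q(1-q)$, then $G_j(\infty)=B_j$.*

*Proof.* Drop the index $j$. In the double integral over $t'<t$ that gives $G(\infty)$, substitute $r=e^t$ and $u=e^{t'-t}$:
$$G(\infty)=(\alpha+1-\beta)\int_0^1u^\alpha\int_0^\infty(1+ur)^{\beta-\alpha-2}(1+r)^{\alpha-\beta}\,dr\,du.$$
With $w=(1+ur)/(1+r)$, the inner integral becomes $(1-u)^{-1}\int_u^1w^{\beta-\alpha-2}\,dw$. Therefore
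$$G(\infty)=\int_0^1\frac{u^{\beta-1}-u^\alpha}{1-u}\,du=\Psi(\alpha+1)-\Psi(\beta).\qquad∎$$

The next function rises by $G_j(\infty)$ when $j+1$ takes over from $j$, and falls back gradually while $j+1$ dominates.

**Lemma C.2.** *Let $S=\sum_jG_j(\xi_j)\,w_j$, where $w_j=p_{j-1}\ell_{j-1}/H$. Then $S$ is bounded, $\nabla S=O(e^{-\delta|\xi|}+1/H)$, and*
$$\mathcal LS=g_i(\xi)-\frac{G_{k-1}(\infty)}{T_kH}+O\Big(\frac{e^{-\delta|\xi|/2}}H+\frac1{H^2}\Big).$$

*Proof.* We have $0\le w_j\le1$, and $G_j,G_j',G_j''$ are bounded. Consider each term of $S$ in turn.

If $k=j-1$, then $w_j$ and its first two derivatives are $O(e^{-|\xi|}/H)$. This term contributes only to the error.

If $k\in\{j,j+1\}$ and $j\ne i$, then $j$ and $j+1$ are the highest and lowest strategies in some order, so $|\xi_j|\ge H-\log3$. Thus $G_j(\xi_j)=G_j(\infty)\mathbf 1_{\{k=j+1\}}+O(e^{-\delta H})$, and its first two derivatives are $O(e^{-\delta H})$.

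If $j=i$, then $G_i(\xi)=G_i(\infty)\mathbf 1_{\{k=i+1\}}+O(e^{-\delta|\xi|})$ and $G_i'(\xi)=O(e^{-\delta|\xi|})$. Moreover,
$$\mathcal L[G_i(\xi_i)]=g_i(\xi)+O(e^{-H}),\qquad w_i=1-\frac{p_i\ell_i+p_{i+1}\ell_{i+1}}H=1-O\Big(\frac{1+|\xi|}H\Big).$$

In the last two cases, the product rule and (C.2) show that, up to the stated error, the term contributes
$$g_i(\xi)\,\mathbf 1_{\{j=i\}}-G_j(\infty)\,\mathbf 1_{\{k=j+1\}}\,\frac{p_{j-1}M_{j-1,k}}H$$
to $\mathcal LS$. When $k=j+1$, we have $p_{j-1}M_{j-1,k}=p_{k+1}a_k=1/T_k$. Summing over $j$ gives the formula. The same estimates give the gradient bound. ∎

### C.3. Proof of Theorem 2, part 2

Fix $\varepsilon>0$ with $2\varepsilon<\min_j\{1,\alpha_j,\beta_j\}$, and put $\omega=e^{-\varepsilon|\xi|}$. We apply Lemma C.2 twice.

- Let $S$ correspond to the functions $g_j$ of Lemma C.1, with $\delta=2\varepsilon$. For these, (C.1) gives $\mathcal LH=g_i(\xi)+O(e^{-H})$.
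- Let $\tilde S$ correspond to the functions $e^{-\varepsilon|t|}$, with $\delta=\varepsilon$. Then $\mathcal L\tilde S=\omega+O(1/H)$.

*Step 1: equalizing the drift.* The matrix $M$ has rank two, and
$$(MT)_j=a_{j-1}T_{j-1}-c_{j+1}T_{j+1}=\frac1{p_j}-\frac1{p_j}=0.$$
So the range of $M^\top$ is the orthogonal complement of $T$. By the definition of $\kappa$, the vector $(B_{k-1}/T_k-\kappa\nu_k/2)_k$ is orthogonal to $T$. It therefore equals $M^\top\zeta$ for some $\zeta\in\mathbb R^3$. Define
$$R=H-S+\sum_j\zeta_j\frac{\ell_j}H.$$
By (C.2) and Lemmas C.1 and C.2,
$$R=H+O(1),\qquad\mathcal LR=\frac{\kappa\nu_k}{2H}+O\Big(\frac\omega H+\frac1{H^2}\Big),\qquad\Gamma(R)=\nu_k+O\Big(\omega+\frac1H\Big).\tag{C.3}$$

*Step 2: absorbing the error.* For a constant $K>0$, let $R_\pm=R\pm K\tilde S/H$. We have $\nabla(\tilde S/H)=O(1/H)$ and $\mathcal L(\tilde S/H)=\omega/H+O(H^{-2})$. Define
$$F_\pm(r)=\int_1^rs^{-\kappa}\exp(\mp2s^{-1/2})\,ds,\qquad\text{so that}\qquad\frac{F_\pm''}{F_\pm'}=-\frac\kappa r\pm r^{-3/2}.$$
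The chain rule and (C.3) give
$$\frac{\mathcal L[F_\pm(R_\pm)]}{F_\pm'(R_\pm)}=\pm\frac{K\omega}H\pm\frac{\nu_k}{2H^{3/2}}+O\Big(\frac\omega H\Big)+O_K\Big(\frac1{H^2}\Big),$$
where the constant in $O(\omega/H)$ does not depend on $K$. Choose $K$ larger than this constant. Since every $\nu_k$ is positive, outside a sufficiently large ball we have
$$\mathcal L[F_-(R_-)]\le0\le\mathcal L[F_+(R_+)].\tag{C.4}$$

*Step 3: conclusion.* If $\kappa>1$, then $F_+(\infty)<\infty$. The function $F_+(\infty)-F_+(R_+)$ is positive and tends to zero at infinity. By (C.4) and (F2), the process is transient.

If $\kappa\le1$, then $F_-(R_-)\to\infty$, so the process is recurrent by (C.4) and (F2).

It remains to show that this recurrence is null. We have $\Psi(x)<\log x<\Psi(x+1)$ and $\prod_j\alpha_j=\prod_j\beta_j$, so $\kappa>0$. Hence $f=F_+(R_+)$ has bounded gradient outside the ball, and it tends to infinity because $\kappa\le1$.

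Suppose that the hitting time $\tau$ of the ball has finite mean. Then the martingale part of $f(Z_{t\wedge\tau})$ is bounded in $L^2$, and (C.4) gives $\mathbb Ef(Z_\tau)\ge f(Z_0)$. This is false when $Z_0$ is far enough away. By (F1), recurrence is null. ∎

### C.4. Proof of Theorem 2, part 1

Let $\theta=(a_1a_2a_3/c_1c_2c_3)^{1/3}$, and choose the fully mixed $p$ with $p_{j+1}a_j=\theta p_{j-1}c_j$ for all $j$. Every entry of $p^\top M$ then has the sign of $\theta-1$.

Define $H$ and $S$ as above, with this $p$ and the functions $g_j$ of Lemma C.1. The formula for $\mathcal LH$ in (C.1) acquires the extra term $-p^\top Mx$. We still have $\nabla w_j=O(1/H)$ and $\mathcal Lw_j=O(1/H)$, so the three cases of Lemma C.2 give $\mathcal LS=g_i(\xi)+O(1/H)$. Thus
$$\mathcal L(H-S)=-p^\top Mx+O(1/H).$$

If $\theta>1$, this is at most $-c<0$ outside a ball, and (F2) gives positive recurrence. If $\theta<1$, it is at least $c>0$ there. Since $H-S$ has bounded gradient, $\mathcal L[1/(H-S)]\le0$ outside a larger ball, and (F2) gives transience. ∎
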